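# Confined subgroups of multiply transitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Boudec and Matte Bon proved that a confined subgroup of a highly transitive group without finitary elements is highly transitive on a cofinite set. We prove a version for finite degrees of transitivity. If the confining set has $r\ge2$ elements and the ambient group is $(rm+1)$-transitive, with $m\ge 2$, then the subgroup is $m$-transitive after discarding at most $r-1$ points. The theorem holds more generally for any permutation group confined by the ambient group. In that generality the bound is asymptotically optimal: for $m\ge3$, $((r-1)m+1)$-transitivity does not suffice. We deduce bounds on transitivity degrees and classify the $7$-transitive actions of the Higman–Thompson groups.

## 1. Introduction

Throughout, $\Omega$ is an infinite set, $[r]=\{1,\dots,r\}$, and $H_{(Y)}$ is the pointwise stabilizer of $Y$ in $H$.

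Let $G,H\le \mathrm{Sym}(\Omega)$. We say that $H$ is **$r$-confined by $G$** if there are permutations $\sigma_1,\dots,\sigma_r$ of infinite support such that

$$\text{for every } g\in G \text{ there is } i\in[r] \text{ with } g\sigma_i g^{-1}\in H.$$

We call the situation **internal** if $H\le G$ and all $\sigma_i$ lie in $G$. If $G$ has no non-trivial finitary element, the internal situation says exactly that $H$ is a confined subgroup of $G$ with confining set $\{\sigma_1,\dots,\sigma_r\}$. By the Jordan–Wielandt theorem, a $2$-transitive group with a non-trivial finitary element contains the finitary alternating group. Groups isomorphic to such a group are called *partially finitary*.

### Previous results

Le Boudec and Matte Bon [5, Theorems 1 and 3.12] proved the following in the internal situation. If $G$ is **highly transitive**, then $H$ is highly transitive on the complement of at most $r-1$ points. They use the density of $G$ in $\mathrm{Sym}(\Omega)$ to reduce to subgroups confined by the finitary alternating group [5, Proposition 3.9]. This reduction gives no information when $G$ is only $k$-transitive.

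For finite $k$, the classical result is the case $r=1$. A non-trivial normal subgroup of an infinite $(m+1)$-transitive group is $m$-transitive when $m\neq2$. This goes back to Jordan for finite groups; see Cameron [1] for infinite ones. There are also rigidity theorems for $3$-transitive actions of certain groups acting on circles, trees and hyperbolic spaces [6, 9]. I know of no earlier inheritance theorem for general confined subgroups of $k$-transitive groups.

### New results

**Theorem A.** *Let $r\ge2$, let $G\le\mathrm{Sym}(\Omega)$ be $k$-transitive, and let $H\le\mathrm{Sym}(\Omega)$ be $r$-confined by $G$.*

*(a) If $k\ge 2r$, then $H$ has an orbit $\Delta$ with $|\Omega\setminus\Delta|\le r-1$.*

*(b) If $m\ge2$ and $k\ge rm+1$, then $H$ is $m$-transitive on $\Delta$.*

Applying this for all $m$ recovers the main theorem of [5], without the commutator lemma used there. At $r=1$ the expression $rm+1$ is Jordan's bound.

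Let $\kappa(r,m)$ be the least $k$ such that every group $r$-confined by a $k$-transitive group is $m$-transitive on a cofinite orbit.

**Theorem B.** *For $r\ge2$ and $m\ge3$,*
$$(r-1)m+2\ \le\ \kappa(r,m)\ \le\ rm+1 .$$

Thus $\kappa(r,m)/rm\to1$ as $r\to\infty$, uniformly in $m\ge3$. The examples proving Theorem B are not internal. The next theorem shows that linear dependence on $r$ is also necessary in the internal situation.

**Theorem C.** *For every $r\ge4$ there is a countable torsion-free $(r-2)$-transitive permutation group with a confined subgroup that has a confining set of size $r$ and at least $r$ infinite orbits.*

Linear dependence on $m$ is necessary there too. The automorphisms and anti-automorphisms of the random $m$-uniform hypergraph form an $m$-transitive group, and its index-two subgroup of automorphisms is not $m$-transitive. So, for $r\ge4$ and $m\ge2$, the internal threshold lies between $\max(r-1,m+1)$ and $rm+1$. I do not know whether it has order $rm$ when both parameters grow.

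The *transitivity degree* $\mathrm{td}(G)$ is the supremum of those $k$ for which $G$ has a faithful $k$-transitive action [4]. The following statements strengthen Corollary 2, Theorem 3 and Theorem 4 of [5], which concern only highly transitive actions. The groups $\mathsf{PL}(\varphi)$ and $\mathsf T(\varphi)$ are the groups of piecewise linear homeomorphisms of suspension flows considered in [5, §4.2].

**Corollary D.**

1. *Let $G$ be infinite and not partially finitary. If $H\le G$ is confined with a confining set of size $r\ge2$, then $\mathrm{td}(G)\le r(\mathrm{td}(H)+1)$.*
2. *Let $(X,\varphi)$ be an infinite minimal Stone system. Every subgroup of $\mathsf{PL}(\varphi)$ whose action on the suspension is topologically nowhere free has finite transitivity degree. Moreover $\mathrm{td}(\mathsf T(\varphi))\le10$.*
3. *Every faithful $7$-transitive action of the Higman–Thompson group $V_d$ is conjugate to its action on an orbit in the Cantor set.*

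### Tools and credits

We use Hall's marriage theorem, the bi-orderability of free groups, elementary Bass–Serre theory [10], and the following lemma.

**Neumann's lemma** [8]. *If a group acts transitively on an infinite set and $E,F$ are finite subsets, then $gE\cap F=\varnothing$ for some group element $g$.*

Ruling out conjugates by prescribing finitely many values of the conjugating element is an idea from [5, Lemma 3.1], where it is applied to invariant partitions. Section 3 uses a standard free construction. The counting in Sections 4 and 5 is inspired by Hrushovski's predimensions [3]. Lemma 4.3 adapts the essential edges of Mineyev [7], in the form given by Dicks [2].

## 2. Proof of Theorem A

Write $\bar x\sim\bar y$ if two tuples lie in the same $H$-orbit. Let $S\subset\Omega$ be finite. An injection $f:S\to\Omega$ **excludes** $\sigma$ if there is a tuple $\bar x$ such that $\bar x$ and $\sigma\bar x$ have entries in $S$ and $f\bar x\not\sim f\sigma\bar x$. In that case $g\sigma g^{-1}\notin H$ for every permutation $g$ extending $f$. Since $G$ is $k$-transitive:

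$(*)$ *No injection defined on at most $k$ points excludes all of $\sigma_1,\dots,\sigma_r$.*

### Part (a)

The supports are infinite, so we can choose $x_1,\dots,x_r$ such that the $2r$ points $x_i,\sigma_ix_i$ are distinct. Suppose that $U$ is $H$-invariant and that both $U$ and its complement have at least $r$ points. Sending every $x_i$ into $U$ and every $\sigma_ix_i$ outside $U$ contradicts $(*)$.

If all orbits were finite, a finite union of orbits would be such a set $U$. So there is an infinite orbit $\Delta$, and its complement has at most $r-1$ points.

### Part (b)

By (a) and induction on $m$, the group $H$ is $(m-1)$-transitive on $\Delta$. Suppose that it is not $m$-transitive. The groups $H_{(Y)}$, for $(m-1)$-subsets $Y\subset\Delta$, are conjugate in $H$, and each is intransitive on $\Delta\setminus Y$.

We will use the following observation. For any permutation $\sigma$ and any $n\ge1$,

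$$\text{there is an $n$-set } Y \text{ with } |\sigma Y\setminus Y|\le1. \tag{1}$$

Indeed, take a union of whole finite cycles and at most one segment of a cycle.

#### Case 1: the groups $H_{(Y)}$ have no cofinite orbit in $\Delta$

**Extension rule.** *Let $f:S\to\Delta$ be an injection, and let $Z$ be an $m$-set with $\sigma Z\not\subset S\cup Z$. Then $f$ extends to an injection $S\cup Z\cup\sigma Z\to\Delta$ that excludes $\sigma$.*

To see this, enumerate $Z$ as $\bar z$ and pick $p\in\sigma Z\setminus(S\cup Z)$. Extend $f$ injectively to all the required points except $p$. The values of $f(p)$ that give $f\bar z\sim f\sigma\bar z$ lie in a single orbit of $H_{(Y)}$, where $Y=f(\sigma Z\setminus\{p\})$. Infinitely many other values are available, which proves the rule.

When $|S|\ge m$ and $\sigma$ has infinite support, the rule lets us exclude $\sigma$ at the following cost.

* If $\sigma S\ne S$, choose $Z\subset S$ containing a point sent outside $S$. This adds at most $m$ points. If also $\sigma S\cap S\neq\varnothing$, include in $Z$ a point sent into $S$. Then at most $m-1$ points are added.
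* If $\sigma S=S$, let $Z$ consist of $m-1$ points of $S$ and any point $z\notin S$ moved by $\sigma$. This adds the two points $z,\sigma z$.

In either case at most $m$ points are added. To contradict $(*)$, it therefore suffices to exclude $\sigma_1$ and $\sigma_2$ by an injection into $\Delta$ defined on at least $m$ and at most $2m+1$ points.

Suppose that $|\sigma_iZ\setminus Z|=1$ for some $m$-set $Z$ and some $i\in\{1,2\}$. Then we exclude $\sigma_i$ using $m+1$ points, and the other permutation using at most $m$ more. So assume that there is no such pair $(Z,i)$.

By (1), $\sigma_1$ has an invariant $m$-set $S_0$. Moreover, $\sigma_1$ has no fixed point. If it fixed a point of $S_0$, replacing that point by a moved point outside $S_0$ would give a forbidden set $Z$. If it fixed only points outside $S_0$, replacing a point of $S_0$ by one of these would do the same. Likewise $\sigma_2$ has no fixed point.

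Choose $z\notin S_0$, taking $z\in\sigma_2S_0$ if $\sigma_2S_0\ne S_0$. Put $S=S_0\cup\{z,\sigma_1z\}$. Then $|S|=m+2$, we have $\sigma_2S\cap S\ne\varnothing$, and some injection $S\to\Delta$ excludes $\sigma_1$. Excluding $\sigma_2$ as well uses at most $2m+1$ points in total, unless $m=2$ and $\sigma_2S=S$.

In this last case both permutations are involutions, since otherwise some set $\{x,\sigma_ix\}$ would be a forbidden $Z$. If they agree on $S$, both are already excluded. Otherwise label $S=\{1,2,3,4\}$ so that they act as $(12)(34)$ and $(13)(24)$.

* Suppose $(a,b)\sim(b,a)$ for all distinct $a,b\in\Delta$. The proof of the extension rule, with $Z=\{1,4\}$, gives $f:S\to\Delta$ with $f(1,4)\not\sim f(2,3)\sim f(3,2)$. This excludes both permutations.
* Otherwise choose $(a,b)\not\sim(b,a)$ in $\Delta$. By transitivity there is $c$ with $(c,a)\sim(a,b)$. Then $a,b,c$ are distinct and $(a,c)\not\sim(c,a)$. The map $(1,2,3)\mapsto(a,b,c)$ excludes both permutations.

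This finishes Case 1.

#### Case 2: the groups $H_{(Y)}$ have a cofinite orbit in $\Delta$

Let $B(Y)$ be the complement of that orbit in $\Delta$. It is finite, it strictly contains $Y$, and its size does not depend on $Y$.

Call an $m$-set $Z\subset\Delta$ **special** if $z\in B(Z\setminus\{z\})$ for every $z\in Z$. The group $H$ preserves the family of special sets. Each $(m-1)$-subset of $\Omega$ lies in only finitely many special sets.

Special sets exist. The group $H_{(B(Y))}$ has finite index in $H_{(Y)}$, so its orbits on $\Delta\setminus B(Y)$ are infinite. Hence $B(Y')\subset B(Y)$ for every $(m-1)$-set $Y'\subset B(Y)$, and equality follows by counting. So every $m$-subset of $B(Y)$ is special. By Neumann's lemma there are arbitrarily many pairwise disjoint special sets.

**Claim.** *There are a set $S$ with $|S|\le rm$ and $m$-sets $Z_i=Y_i\sqcup\{z_i\}$, for $i\in[r]$, any two of which are equal or disjoint, such that*
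$$Z_i\cup\sigma_iY_i\subset S,\qquad \sigma_iz_i\notin S .$$

Let $I$ be the set of $i$ such that $\sigma_i$ has only finitely many fixed points. Renumber so that $1\notin I$ unless $I=[r]$. Put $I_0=\{1\}\cup([r]\setminus I)$.

If $I\neq[r]$, choose pairwise disjoint $(m-1)$-sets $Y_i\subset\mathrm{Fix}(\sigma_i)$ for $i\in I_0$. If $I=[r]$, then $I_0=\{1\}$, and we use (1) to choose $Y_1$ with $|\sigma_1Y_1\setminus Y_1|\le1$. For $i\notin I_0$ put $Y_i=Y_1$. Let $W=\bigcup_i(Y_i\cup\sigma_iY_i)$.

Infinitely many points are moved simultaneously by $\sigma_1$ and all $\sigma_i$ with $i\in I$. Choose such a point $z_1$ outside $W\cup\bigcup_i\sigma_i^{-1}W$, and put $z_i=z_1$ for $i\notin I_0$. For each remaining $i$ in turn, choose $z_i$ moved by $\sigma_i$ so that $z_i$ and $\sigma_iz_i$ avoid $W$ and all earlier points $z_j,\sigma_jz_j$.

Put $S=W\cup\{z_1,\dots,z_r\}$. Only its size remains to be checked. If $I\ne[r]$, then
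$$|S|\le m|I_0|+(m-1)(r-|I_0|)\le rm.$$
If $I=[r]$, then
$$|S|\le m+1+(r-1)(m-1)=rm-r+2\le rm.$$
This proves the claim.

Choose $g_0\in G$ sending every $Z_i$ to a special set. Since $k\ge|S|+1$, the group $G_{(g_0S)}$ is transitive on $\Omega\setminus g_0S$. Only finitely many points complete one of the sets $g_0\sigma_iY_i$ to a special set. By Neumann's lemma, some $u\in G_{(g_0S)}$ moves all the points $g_0\sigma_iz_i$ off this finite set.

Put $g=ug_0$. For every $i$, the set $gZ_i$ is special and $g\sigma_iZ_i$ is not. Hence no $g\sigma_ig^{-1}$ lies in $H$, a contradiction. ∎

## 3. A free construction

Fix $k\ge1$. Let a group $Q$ act on an infinite set $\Lambda$, and let $\bar a,\bar b$ be $k$-tuples of distinct points. Put $Q'=Q*\langle t\rangle$.

The Bass–Serre tree $T$ has vertex set $Q'/Q$ and edge set $Q'$, with the edge $g$ joining $gQ$ to $gtQ$. The action on edges is free. Write $Q_v$ for the stabilizer of a vertex $v$.

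The induced set $Q'\times_Q\Lambda$ consists of one copy $\Lambda_v$ of $\Lambda$ for each vertex $v$. Let $\Lambda'$ be its quotient by the identifications
$$[gt,a_j]=[g,b_j]\qquad(g\in Q',\ j\in[k]).$$
This is a $Q'$-set. Since $T$ is a tree and the gluing maps are injective, each $\Lambda_v$ embeds in $\Lambda'$. We identify $\Lambda$ with the copy at the vertex $Q$, so that $t\bar a=\bar b$. The following properties hold.

**(T1)** For $\omega\in\Lambda'$, the set $T_\omega=\{v:\omega\in\Lambda_v\}$ spans a subtree. Copies at adjacent vertices share exactly $k$ points.

**(T2)** $Q_v$ acts freely on $\Lambda'\setminus\Lambda_v$. Indeed, an element of $Q_v$ fixing such a point $\omega$ fixes the edge from $v$ towards $T_\omega$.

**(T3)** Any finite set of vertices can be ordered so that each $\Lambda_v$ meets the union of the earlier copies in at most $k$ points. Order the vertices by distance from one of them and use (T1).

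**Lemma 3.1.** *Let $D\subset T$ be a subtree, and let $H_v\le Q_v$ for $v\in D$. Suppose that each non-trivial element of $H_v$ sends every edge of $D$ at $v$ to an edge outside $D$. Let $h=h_1\cdots h_l$, where $l\ge1$, $1\ne h_s\in H_{v_s}$ and $v_s\ne v_{s+1}$.*

*(i) If $\omega$ and $h\omega$ both lie in $\bigcup_{v\in D}\Lambda_v$, then $h\omega\in\Lambda_{v_1}$.*

*(ii) If $l=1$ or $v_l\neq v_1$, then every fixed point of $h$ lies in $\Lambda_{v_1}$.*

*Proof.* For $v,w\in D$, the path
$$[v,v_1]\cup h_1[v_1,v_2]\cup h_1h_2[v_2,v_3]\cup\dots\cup h[v_l,w]$$
does not backtrack, by hypothesis. So the geodesic from $v$ to $hw$ passes through $v_1$. Taking $h\omega\in\Lambda_v$ and $\omega\in\Lambda_w$ gives (i), by (T1).

For $l=1$, statement (ii) is (T2). Otherwise, the same argument applied to the powers of $h$ shows that $h$ translates an axis through $v_1$. If $h\omega=\omega$, then the subtree $T_\omega$ is $h$-invariant and so contains this axis. ∎

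Now let $A$ be a countably infinite group. Start with $\Gamma_0=A$ acting regularly on $\Omega_0=A$. Iterating the construction gives actions of $\Gamma_n=\Gamma_{n-1}*\langle t_n\rangle$ on countable sets $\Omega_n\supset\Omega_{n-1}$. By a diagonal enumeration, arrange that every pair of $k$-tuples of distinct points of $\Omega=\bigcup_n\Omega_n$ is used at some step. Put
$$G_n=\langle t_1,\dots,t_n\rangle,\qquad G=\bigcup_nG_n,\qquad \Gamma=A*G .$$
Then $G$ is $k$-transitive on $\Omega$. By (T2), $\Gamma_n$ acts freely on the non-empty set $\Omega\setminus\Omega_n$. In particular $\Gamma$ acts faithfully on $\Omega$, and $A$ acts freely.

## 4. Proof of Theorem B

The upper bound is Theorem A. For the lower bound, put $d=(r-1)m$. Apply Section 3 with $k=d+1$ and with $A$ free on $\sigma_1,\dots,\sigma_r$.

The elements $\sigma_{g,i}=g\sigma_ig^{-1}$, for $(g,i)\in G\times[r]$, form a free basis of the kernel $N$ of the retraction $\Gamma\to G$. We will choose one index $i(g)$ for each $g$ so that the chosen elements generate a group with small stabilizers.

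For $U\subset G\times[r]$, let $\mathcal G(U)$ be the Schreier graph on $\Omega$, with an edge $\omega\to\sigma_u\omega$ for each $\omega\in\Omega$ and $u\in U$. Write $\hat J=J\times[r]$, and let $b_1$ denote the first Betti number of a graph.

**Lemma 4.1.** *For every finite non-empty $J\subset G$, we have $b_1(\mathcal G(\hat J))\le d(|J|-1)$.*

*Proof.* We induct on an integer $n$ with $J\subset G_n$. All cycles of the graph lie in $\Omega_n$, since $\Gamma_n$ acts freely elsewhere. For $n=0$ there are no cycles.

For $n\ge1$, use the notation of Section 3 with $Q=\Gamma_{n-1}$ and $\Lambda=\Omega_{n-1}$. For a coset $v\in Q'/Q$, put $J_v=J\cap v$, and let $H_v\le Q_v$ be generated by the $\sigma_u$ with $u\in\hat J_v$. Let $D$ be the subtree with edge set $G_n$. Since $N\cap G=1$, Lemma 3.1 applies.

Consider an embedded cycle in $\mathcal G(\hat J)$. Its label is cyclically reduced. Divide it cyclically into maximal segments whose letters belong to a single $\hat J_v$. Applying Lemma 3.1(ii) to the cyclic shifts shows that each such segment lies in the corresponding $\Lambda_v$. Therefore every cycle lies in the union of the graphs $\mathcal G_v$, where $\mathcal G_v$ is the restriction of $\mathcal G(\hat J_v)$ to $\Lambda_v$.

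For $g\in J_v$ we have $g^{-1}J_v\subset G_{n-1}$. Translating by $g^{-1}$ and using induction gives $b_1(\mathcal G_v)\le d(|J_v|-1)$.

Let $V=\{v:J_v\ne\varnothing\}$, and add the graphs $\mathcal G_v$, for $v\in V$, in the order given by (T3). Each addition identifies at most $k$ pairs of vertices, and the first identification joins different components. So the identifications raise $b_1$ by at most $k-1=d$ at each step. The total is at most
$$\sum_{v\in V}d(|J_v|-1)+d(|V|-1)=d(|J|-1).\qquad∎$$

For a graph with finite $b_1$, define its *reduced rank*
$$\beta=\sum_{\text{components }C}\max(b_1(C)-1,0)=\max_F\big(e(F)-|F|\big).$$
Here $F$ ranges over finite sets of vertices, including the empty set, and $e(F)$ counts the edges with both ends in $F$. Reduced rank does not increase on passing to a subgraph.

For finite $U$, write $\beta(U)$ for the reduced rank of $\mathcal G(U)$, and $e_U$ for its edge count. The inequality
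$$e_U(F)+e_{U'}(F')\le e_{U\cup U'}(F\cup F')+e_{U\cap U'}(F\cap F')$$
shows that $\beta$ is *supermodular*:
$$\beta(U)+\beta(U')\le\beta(U\cup U')+\beta(U\cap U').$$

**Lemma 4.2 (selection).** *Let $J$ be a finite set and $d=(r-1)m$. Let $\beta$ be a non-decreasing, integer-valued, supermodular function on the subsets of $\hat J$, with $\beta(\varnothing)=0$. Suppose that*
$$\beta(\hat I)\le d|I|+m-1\qquad\text{for all } I\subset J.$$
*Then there is a sequence $u_1,\dots,u_{|J|}$, containing exactly one element of $\{j\}\times[r]$ for each $j\in J$, such that*
$$\beta(\{u_1,\dots,u_s\})-\beta(\{u_1,\dots,u_{s-1}\})\le m-1\qquad\text{for all }s.$$

*Proof.* We induct on $|J|$, the empty case being trivial.

Suppose first that $\beta(\hat I)\ge d|I|$ for some non-empty proper subset $I$. The hypotheses hold for the restriction of $\beta$ to $\hat I$. They also hold, over $J\setminus I$, for the function $U\mapsto\beta(U\cup\hat I)-\beta(\hat I)$. Concatenate the two sequences given by induction. By supermodularity, replacing $\hat I$ by its selected subset cannot increase the increments along the second sequence.

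We may therefore assume that $\beta(\hat I)\le d|I|$ for every proper subset $I$. Fix $j\in J$. We claim that some $u=(j,i)$ satisfies
$$\beta(\hat I\cup\{u\})\le d|I|+m-1\qquad\text{for all }I\subset J\setminus\{j\}.\tag{2}$$

Otherwise, for each $i\in[r]$ there is $I_i\subset J\setminus\{j\}$ such that $U_i=\hat I_i\cup\{(j,i)\}$ satisfies $\beta(U_i)\ge d|I_i|+m$. The intersection of $U_s$ with $U_1\cup\dots\cup U_{s-1}$ is $\hat I$ for the proper subset $I=I_s\cap(I_1\cup\dots\cup I_{s-1})$. Supermodularity and induction on $s$ therefore give
$$\beta(U_1\cup\dots\cup U_s)\ge d\,|I_1\cup\dots\cup I_s|+sm.$$
For $I=\{j\}\cup I_1\cup\dots\cup I_r$ we obtain
$$\beta(\hat I)\ge d(|I|-1)+rm=d|I|+m,$$
contrary to the hypothesis. This proves (2).

Take $u_1=u$. By (2), we have $\beta(\{u\})\le m-1$, and the function $U\mapsto\beta(U\cup\{u\})-\beta(\{u\})$ satisfies the hypotheses over $J\setminus\{j\}$. Induction supplies the rest of the sequence. ∎

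**Lemma 4.3.** *Let a free group $L$ with basis $\tau_1,\dots,\tau_n$ act on $\Omega$. Let $\mathcal G_s$ be the Schreier graph of $\tau_1,\dots,\tau_s$, and let $\beta_s$ be its reduced rank. Suppose that $b_1(\mathcal G_n)<\infty$ and that $\beta_s-\beta_{s-1}\le m-1$ for all $s$. Then $L_{(Y)}$ is abelian for every $m$-set $Y$.*

*Proof.* Let $C$ be the Cayley tree of $L$, with edges $(s,x):x\to\tau_sx$. The group $L$ acts on $C$ on the right. Fix a bi-invariant order on $L$, and order the edges lexicographically, comparing $s$ first. This order is $L$-invariant. For $\omega\in\Omega$, the map $\pi_\omega:x\mapsto x\omega$ is a covering from $C$ onto a component of $\mathcal G_n$.

Call an edge of $\mathcal G_n$ **essential** if it equals $\pi_\omega(e)$ for some $\omega$, where $e$ is the largest edge of a bi-infinite geodesic $\ell\subset C$ whose image $\pi_\omega(\ell)$ is finite. Let $E$ be the set of essential edges with label $s$. We first show that
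$$|E|\le\beta_s-\beta_{s-1}.\tag{3}$$

Let $K$ be the core of $\mathcal G_s$, that is, the union of its finite subgraphs of minimum degree at least two. Since $b_1$ is finite, $K$ is finite. It has no tree component, and its reduced rank is $\beta_s$. A geodesic witnessing an edge of $E$ uses only labels at most $s$, so its image lies in $K$. In particular $E\subset K$.

Suppose that deleting the edges of $E$ from $K$ leaves a tree component $R$, possibly a single vertex. Choose a vertex $\omega\in R$, and lift $R$ under $\pi_\omega$ to a finite tree $\tilde R\subset C$. The edges of $\pi_\omega^{-1}(E)$ touching $\tilde R$ form a finite non-empty set. Let $e$ be the smallest.

After right translation of a witnessing geodesic, $e$ is the largest edge of a bi-infinite geodesic $\ell$ with $\pi_\omega(\ell)\subset K$. This geodesic enters $\tilde R$ through $e$. It must leave through another edge of $\pi_\omega^{-1}(E)$, and that edge is smaller than $e$. This is a contradiction.

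So $K\setminus E$ has no tree component, and its reduced rank is $\beta_s-|E|$. It contains the core of $\mathcal G_{s-1}$, which proves (3).

Now suppose that $h,h'\in L_{(Y)}$ do not commute. Replacing them by inverses if necessary, assume $h,h'<1$. Each then sends every edge of $C$ to a smaller edge. Their attracting ends are distinct; let $\ell$ be the geodesic joining these ends.

The geodesic $\ell$ is the union of a finite segment, the forward $h$-translates of a finite segment, and the forward $h'$-translates of a finite segment. It therefore has a largest edge $(s,x)$. For $y\in Y$, the map $\pi_y$ is invariant under $h$ and $h'$, so $\pi_y(\ell)$ is finite. Hence the $m$ distinct edges $xy\to\tau_sxy$, for $y\in Y$, are all essential. This contradicts (3). ∎

**End of the proof of Theorem B.** Let $J\subset G$ be finite. By Lemma 4.1, the reduced rank satisfies the hypotheses of Lemma 4.2. Lemmas 4.2 and 4.3 then give a map $i:J\to[r]$ such that, in $\langle\sigma_{g,i(g)}:g\in J\rangle$, the pointwise stabilizer of every $m$-set is abelian.

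This property passes to restrictions of $i$. By compactness of $[r]^G$, there is a map $i:G\to[r]$ all of whose finite restrictions have it. Put
$$H=\langle\sigma_{g,i(g)}:g\in G\rangle .$$
Then $H$ is $r$-confined by the $((r-1)m+1)$-transitive group $G$.

The group $H$ is free, and for each $m$-set $Y$ the subgroup $H_{(Y)}$ is abelian. The setwise stabilizer of $Y$ is thus free and virtually abelian, hence cyclic. Since $m\ge3$, it cannot induce $\mathrm{Sym}(Y)$. So $H$ is not $m$-transitive on any infinite orbit. ∎

## 5. Proof of Theorem C

Apply Section 3 with $k=r-2$ and $A=\mathbb Z^r$, with basis $P=\{\sigma_1,\dots,\sigma_r\}$. The group $\Gamma$ is countable, torsion-free and $k$-transitive.

Let $Q\ge A$. Say that a $Q$-set $\Lambda$ is **separating** if the following holds. For every free $Q$-set $F$ and every $S\subset\Lambda\sqcup F$ with $|S|\le r$, there is $H\le Q$ such that

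* $H$ meets $gPg^{-1}$ for every $g\in Q$, and
* the points of $S$ lie in distinct $H$-orbits.

The regular $A$-set is separating, with $H=\langle\sigma_i\rangle$ for a suitable $i$. Otherwise, for each $i$, two points of $S$ differ by a non-zero power of $\sigma_i$. These pairs form a multigraph with $r$ edges on at most $r$ vertices. A cycle in it gives a non-trivial relation among the $\sigma_i$, which is impossible.

**Lemma 5.1.** *In the construction of Section 3 with $k=r-2$, if the $Q$-set $\Lambda$ is separating, then so is the $Q'$-set $\Lambda'$.*

*Proof.* Every free $Q'$-set is induced from a free $Q$-set, which we may add to $\Lambda$. So it suffices to treat a non-empty set $S\subset\Lambda'$ with $|S|\le r$. Let $T_0$ be a minimal finite subtree meeting $T_s$ for every $s\in S$. Write $\deg v$ for degree in $T_0$.

**Step 1.** *There are sets $I_v\subset\Lambda_v$, for $v\in T$, such that:*

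1. *$|I_v|+\deg v\le r$ for $v\in T_0$, and $|I_v|\le r$ for all other $v$;*
2. *$S\cap\Lambda_v\subset I_v$;*
3. *each point lies in $\Lambda_v\setminus I_v$ for at most one $v$.*

Let $W$ be the finite set consisting of $S$ and all points shared by copies at adjacent vertices of $T_0$. Put $W_v=W\cap\Lambda_v$. For a non-empty set $V$ of vertices of $T_0$, put $W_V=\bigcup_{v\in V}W_v$. By (T3),
$$\sum_{v\in V}|W_v|\le|W_V|+(r-2)(|V|-1).$$

The degrees of the vertices of $V$ in the convex hull of $V$ sum to at most $2(|V|-1)$, because all other vertices of the hull have degree at least two. Each further edge of $T_0$ at a vertex of $V$ leads to a leaf $w\notin V$ of $T_0$, and distinct edges lead to distinct leaves. By minimality of $T_0$, each such leaf satisfies $T_s\cap T_0=\{w\}$ for some $s\in S$. This point $s$ is not in $W_V$. Hence
$$\sum_{v\in V}\deg v\le2(|V|-1)+r-|S\cap W_V|.$$

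Adding the two inequalities gives
$$\sum_{v\in V}\big(|W_v|+\deg v-r\big)\le|W_V\setminus S|.$$
By Hall's theorem, there are pairwise disjoint sets $O_v\subset W_v\setminus S$ with $|O_v|=\max(0,|W_v|+\deg v-r)$. Put $I_v=W_v\setminus O_v$ for $v\in T_0$. Conditions 1–3 hold on $T_0$, since a point outside $W$ lies in at most one of these copies.

For $v\notin T_0$, put $I_v=\Lambda_v\cap\Lambda_w$, where $w$ is the neighbour of $v$ towards $T_0$. If $T_\omega$ meets $T_0$, then $\omega\in I_v$ for all $v\in T_\omega\setminus T_0$. Otherwise $\omega\in I_v$ for all $v\in T_\omega$ except the vertex nearest to $T_0$. So conditions 1–3 hold on all of $T$.

**Step 2: the subgroup.** The edges at $v$ form a free $Q_v$-set. By condition 1 and the hypothesis, we can choose $H_v\le Q_v$ meeting $gPg^{-1}$ for all $g$ in the coset $v$, such that the points of $I_v$ and the edges of $T_0$ at $v$ lie in distinct $H_v$-orbits.

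Grow a subtree $D\supset T_0$ outwards from $T_0$, so that at each $v\in D$ the edges of $D$ form a set of representatives for the $H_v$-orbits of edges at $v$. Put $H=\langle H_v:v\in D\rangle$.

Every edge at a vertex of $HD$ lies in $HD$, so $HD=T$. Thus for each $g\in Q'$ there is $h\in H$ with $hgQ\in D$. It follows that $H$ meets $hgPg^{-1}h^{-1}$, and hence meets $gPg^{-1}$.

**Step 3: the orbits.** Form a bipartite graph. Its nodes are the points of $\bigcup_{v\in D}\Lambda_v$ and the pairs $(v,O)$, where $v\in D$ and $O$ is an $H_v$-orbit in $\Lambda_v$. Join $(v,O)$ to each point of $O$.

Two point nodes $\omega$ and $h\omega$, with $h\in H$, lie in the same component. Indeed, write $h=h_1\cdots h_l$ as in Lemma 3.1, whose hypothesis holds by the choice of $D$. Part (i) gives $h\omega\in\Lambda_{v_1}$. So $h\omega$ is connected to $h_1^{-1}h\omega$, and we induct on $l$.

Orient the edge between $(v,O)$ and $\omega$ towards $\omega$ if $\omega\in I_v$, and away from $\omega$ otherwise. Every node has at most one outgoing edge, by the choice of $H_v$ and condition 3. Points of $S$ have none, by condition 2. A simple path between two points of $S$ would contain a node with two outgoing edges. So the points of $S$ lie in distinct components, and therefore in distinct $H$-orbits. ∎

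**End of the proof of Theorem C.** Fix $S\subset\Omega_0$ with $|S|=r$. By Lemma 5.1, for every $n$ there is $H_n\le\Gamma_n$ that meets every $\Gamma_n$-conjugate of $P$ and keeps the points of $S$ in distinct orbits.

Let $H$ be a subsequential limit of the $H_n$ in $\{0,1\}^\Gamma$. It is a subgroup. Since $P$ is finite, $H$ meets every $\Gamma$-conjugate of $P$. The points of $S$ lie in distinct $H$-orbits.

Finally, suppose that $H$ has a finite orbit $F$, and let $x\in F$. Every $\sigma_i$ moves $x$, and $\Gamma$ is $2$-transitive. By Neumann's lemma there is $g\in\Gamma$ fixing $x$ with $g\sigma_ix\notin F$ for all $i$. Then no $g\sigma_ig^{-1}$ preserves $F$, a contradiction. So $H$ has at least $r$ orbits, all infinite. ∎

**Remark.** In this example the $\sigma_i$ have a common moved point $x$. Under that hypothesis, $(r+1)$-transitivity already forces $H$ to be transitive. Otherwise, take a non-empty invariant set with infinite complement, send $x$ into it and all $\sigma_ix$ outside it, and apply $(*)$. For such confining sets, the threshold for transitivity therefore lies between $r-1$ and $r+1$.

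## 6. Proof of Corollary D

**(1)** We may assume that $m=\mathrm{td}(H)+1$ is finite. Note that $m\ge2$. Suppose that $G$ acts faithfully and $(rm+1)$-transitively. The underlying set is infinite, and by the Jordan–Wielandt theorem every non-trivial element has infinite support. By Theorem A, $H$ acts $m$-transitively on a cofinite set. This action is faithful, since there are no non-trivial finitary elements. That contradicts the definition of $m$.

**(2)** Let $G$ be such a subgroup, and let $G^0_y$ be the group of its elements that are trivial near a point $y$ of the suspension. We use three facts from [5, Lemma 2.1, Corollary 4.2, Lemma 4.8 and the proof of Theorem 4.9]:

* $G$ is torsion-free;
* $G^0_y$ is confined in $G$;
* every finite subquotient of $G^0_y$ is solvable.

A $5$-transitive group has $\mathrm{Sym}(5)$ as a subquotient, so $\mathrm{td}(G_y^0)\le4$. By (1), $\mathrm{td}(G)\le5r$, where $r\ge2$ is the size of a confining set. In $\mathsf T(\varphi)$, two non-trivial elements supported in charts with disjoint closures form a confining set. Hence $\mathrm{td}(\mathsf T(\varphi))\le10$.

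**(3)** Let $G=V_d$, and let $X$ be the Cantor set. For distinct $\xi,\eta\in X$, let $G^0_{\xi,\eta}$ be the subgroup of elements that are trivial near both points. We use two results of [5].

* [5, Lemma 5.6]: a proper subgroup containing $G_{\xi,\eta}$ is $G_{\xi,\eta}$, $G_\xi$, $G_\eta$, or the setwise stabilizer of $\{\xi,\eta\}$.
* [5, Proposition 5.4]: if $L\le G$ satisfies $G=G^0_{\xi,\eta}L$ for all $\xi,\eta$, then $L$ acts minimally and extremely proximally. That is, it can move any proper closed subset of $X$ into any non-empty open set.

Recall also that $G$ is highly transitive on each of its orbits in $X$, and that $G_\xi$ is highly transitive on each of its orbits in $X\setminus\{\xi\}$.

Let $G$ act faithfully and $7$-transitively on $\Omega$. It is not partially finitary, because it has a simple subgroup of index at most two that contains elements of infinite order.

Two non-trivial elements with disjoint supports in $X$ form a confining set for $G_\xi$. By Theorem A, $G_\xi$ either fixes a point $\omega\in\Omega$ or is $3$-transitive on $\Omega$. In the first case, maximality of $G_\xi$ gives $G_\xi=G_\omega$, which is the desired conclusion. Assume for a contradiction that the second case holds for every $\xi$.

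Three non-trivial elements supported in disjoint clopen sets form a confining set for $G^0_{\xi,\eta}$. By Theorem A with $r=3$ and $m=2$, this group is $2$-transitive on $\Omega\setminus F$ for some set $F$ with $|F|\le2$.

We claim that $F$ is empty. Suppose not. The group $G_{\xi,\eta}$ normalizes $G^0_{\xi,\eta}$, so it preserves $F$. It is maximal in $G_\xi$, so it is the full stabilizer of $F$ in $G_\xi$. Hence $G_\xi$ is $2$-transitive on the $|F|$-subsets of $\Omega$. No group acts $2$-transitively on the $2$-subsets of an infinite set, so $F=\{\omega\}$ for some $\omega$.

Now $G_\omega$ is a maximal subgroup containing $G_{\xi,\eta}$. By the first cited result, it is $G_\xi$, or $G_\eta$, or the stabilizer of a $2$-subset of an orbit in $X$. The first two possibilities were excluded by assumption, and the third contradicts $2$-transitivity on $\Omega$. This proves the claim.

Thus every $G^0_{\xi,\eta}$ is $2$-transitive on $\Omega$. So the second cited result applies to $L=G_{\omega_1,\omega_2}$ for any distinct $\omega_1,\omega_2\in\Omega$.

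Fix $\xi,\eta$, and choose $a,b\in G^0_{\xi,\eta}$ with
$$a\omega_1=\omega_2,\qquad b\omega_1=\omega_1,\qquad b\omega_2\ne\omega_2 .$$
Some $L$-conjugate $a'$ of $a$ has support in $X$ disjoint from that of $b$. Then $a'$ commutes with $b$, and $a'\omega_1=\omega_2$. Therefore
$$b\omega_2=ba'\omega_1=a'b\omega_1=\omega_2,$$
a contradiction. ∎
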